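# Heaviest drag-free proof masses with vanishing gravitational multipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proof mass of a drag-free satellite should be heavy, should offer flat faces to its sensors, and should respond to gravity like a point. The cube and the cylinder considered for ASTROD cancel gravitational multipoles only through degree 3. We solve this trade-off at every degree $N$. For a prescribed cuboid or flattened cylindrical outer surface, we determine the heaviest body whose multipoles of degrees $1$ to $N$ vanish. It is unique, homogeneous and connected, and its cavities are bounded by the zero set of one harmonic polynomial. With a sufficiently thin outer skin, its mass exceeds that of the inscribed ball by a fraction of exact order $N^{-2}$. The coefficient is found in closed form for cylinders, and within a factor of 1.7 for the cube. A cubic proof mass can therefore reach any order while keeping its capacitances and more than $\pi/6$ of its mass.

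*Keywords:* ASTROD; LISA; Inertial sensors; Gravitational multipoles.

## 1. Introduction

A drag-free spacecraft follows a free proof mass and screens it from external surface forces. It cannot screen the proof mass from its own gravitational field. The ASTROD mission concept asks for a residual acceleration of $(0.3\text{–}1)\times10^{-15}$ m s$^{-2}$ Hz$^{-1/2}$ at 0.1 mHz, and Pulido Patón [1] identified local gravity as the ultimate obstacle. The best free fall demonstrated so far was obtained by LISA Pathfinder with cubic proof masses [2].

Reference [1] treats the gravitational coupling by inner and outer multipoles. It shows that the quadrupole vanishes for a cube, and for a cylinder whose half-height is $\sqrt3/2$ times its radius. It leaves open the trade-off between gravitational coupling and the disturbances that act on the surface of the proof mass. Shiomi [3] found that higher multipoles matter for nearby parts such as the electrode housing, and suggested reducing them through the shape of the proof mass.

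Higher cancellations have been studied mainly for tests of the equivalence principle. The belted cylinders of STEP cancel or match a few low moments by adjusting a few dimensions [4]. A ball cancels all moments but has no flat face. It is the only homogeneous solid without cavities that does so [5,6], and this statement has quantitative versions in terms of all harmonic functions [7]. Connes, Damour and Fayet [8], whose method was anticipated by Barrett, constructed hollow aspherical bodies with exactly monopolar fields. These works do not determine how much mass a given outer surface can hold at a given order. Moreover, we shall see that an exact monopole cannot have flat faces on a full homogeneous skin.

Here we find the optimum for every order, and its asymptotic mass. The duality behind the optimal shape is that of Markov's $L$-problem of moments [9], used in gravity interpretation by Parker [10]. The use of a Poisson kernel as a test function is due to Kuran [5], and we rely on a sharp inequality for band-limited probability densities [11]. To our knowledge, the resulting proof masses and the mass law (5)–(6) are new.

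Section 2 states the results and their consequences for acceleration noise. Section 3 specializes them to the cube, and section 4 discusses their limits. Appendix A collects estimates for harmonic polynomials, and appendix B contains the proofs of the main results.

## 2. Optimal proof mass

We take the density of the material and the smallest half-dimension of the proof mass as units. Points are written $x=(y,z)$ with $y\in\mathbb R^2$. The envelope $D$, which is the region enclosed by the outer surface, is one of the following:

- a cylinder $|y|\le R$, $|z|\le1$, with $R>1$, for which we set $R_-=R_+=R$;
- a cuboid with half-sides $a\ge b\ge1$ and $1$, for which we set $R_-=b$ and $R_+=\sqrt{a^2+b^2}$.

The cuboids and the quadrupole-free cylinder of Ref. [1] are all included. The inscribed unit ball is $B$, with volume $|B|=4\pi/3$. The circumradius of $D$ is $L$, and $\gamma=6+6L$. Positive constants $c$ and $C$ do not depend on $N$.

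### 2.1. Gravitational modelling

A density $\rho$ on $D$, of mass $m_p$, has *order* $N\ge1$ if its inner multipoles about the centre of $D$ satisfy $q_{lm}=0$ for $1\le l\le N$. Let $\mathcal H_N$ be the space of real harmonic polynomials of degree at most $N$. An equivalent condition is

$$\int_D\rho H=m_pH(0)\qquad\text{for all }H\in\mathcal H_N. \tag{1}$$

High order suppresses the coupling to every outside source, including those too close for the multipole series to converge. Let the nearest and farthest points of $D$ lie at distances $d>0$ and $d'$ from a point $X$. Appendix A.3 shows that the potential $U$ of the proof mass obeys

$$\left|U(X)+\frac{Gm_p}{|X|}\right|\le\frac{4Gm_p}{d}\,e^{-Nd/(4d')}. \tag{2}$$

The difference in (2) is harmonic outside $D$, so its gradient is also exponentially small in $N$. The same therefore holds for the gravitational torque and for the non-monopole part of the force.

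To keep the outer surface intact, we require a full skin $S_t=D\setminus D_t$, where $D_t=(1-t)D$. A density is *admissible* if it has order $N$, satisfies $0\le\rho\le1$, and equals $1$ on $S_t$. Cavities, porous regions and lighter inserts are all allowed. We denote the largest admissible mass by $M_{N,t}$ and write $M_N=M_{N,0}$.

An exact monopole is impossible for $t>0$. If all multipoles vanished, the function $w=(m_p/|x|+U/G)/4\pi$ would vanish outside $D$. It would be $C^1$ across $\partial D$ and satisfy $\Delta w=1$ in the skin. Uniqueness for the Cauchy problem at the top face then gives $w=(1-z)^2/2$ throughout the connected skin. This does not vanish on the bottom face, a contradiction.

### 2.2. Shape of the optimum

Write $H^\pm=\max(\pm H,0)$ and define the convex functional

$$I_t(H)=\int_{S_t}H+\int_{D_t}H^+ . \tag{3}$$

There is a constant $c>0$, depending only on $D$, such that the following statements hold for all $N$ and all $0\le t\le cN^{-\gamma}$. They are proved in appendix B.1.

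**(a)** The functional $I_t$ attains its minimum on $\{H\in\mathcal H_N:H(0)=1\}$, and this minimum equals $M_{N,t}$.

**(b)** For any minimizer $H$, the homogeneous body

$$\Omega=S_t\cup\{x\in D_t:H(x)>0\} \tag{4}$$

has order $N$ and mass $M_{N,t}$. Any admissible density that differs from it on a set of positive volume is strictly lighter.

**(c)** For $t>0$, the body $\Omega$ is connected and has the outer surface of $D$. It has finitely many cavities, each of which reaches the inner face of the skin.

**(d)** We have $M_N>|B|$ and $0\le M_N-M_{N,t}\le CtN^\gamma$.

The search over all mass distributions thus reduces to a finite-dimensional convex minimization.

### 2.3. Mass at high order

Let $\mathcal R_R$ be the rectangle $|\operatorname{Re}w|\le1$, $|\operatorname{Im}w|\le R$. Let $g$ be the Green function of its exterior, with $g=0$ on the boundary and $g\sim\log|w|$ at infinity. We denote by $\kappa(R)$ the outward normal derivative of $g$ at $w=1$, and by $j=2.4048\ldots$ the first zero of the Bessel function $J_0$.

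Our main result, proved in appendices B.2 and B.3, is

$$\frac{6j^2}{\kappa(R_+)^2}\ \ge\ \limsup_{N\to\infty}N^2\Big(\frac{M_N}{|B|}-1\Big)\ \ge\ \liminf_{N\to\infty}N^2\Big(\frac{M_N}{|B|}-1\Big)\ \ge\ \frac{6j^2}{\kappa(R_-)^2}. \tag{5}$$

For a cylinder the two bounds coincide, and

$$M_N=\frac{4\pi}{3}\left[1+\frac{6j^2}{\kappa(R)^2N^2}+o(N^{-2})\right]. \tag{6}$$

By (d), both formulae remain true with a skin of thickness $0<t\le N^{-\gamma-3}$.

The constant $\kappa$ is explicit (appendix A.4). Let $K,E$ be the complete elliptic integrals of modulus $k$, and $K',E'$ those of modulus $k'=\sqrt{1-k^2}$. Then

$$R=\frac{E-k'^2K}{E'-k^2K'},\qquad \kappa=\frac{E'-k^2K'}{k}. \tag{7}$$

**Table 1.** Limiting mass fraction and rounded values of the bounds (5), from (7).

| Envelope | $\lim M_N/\lvert D\rvert$ | $\kappa(R_-)$ | $\kappa(R_+)$ | Coefficient of $N^{-2}$ |
|---|---|---|---|---|
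| Cylinder, $R=2/\sqrt3$ | $1/2$ | 0.539 | 0.539 | 119 (sharp) |
| Cube | $\pi/6$ | 0.599 | 0.463 | 97 to 162 |
| ASTROD I, $50\times50\times35$ mm | 0.257 | 0.459 | 0.351 | 165 to 282 |

### 2.4. Acceleration noise

Consider proof masses with the same outer surface, surface temperature and charge. They have the same capacitances, so an existing model of the capacitive sensor applies unchanged. They also feel the same forces from residual gas, the radiometer effect, outgassing, thermal radiation and electrostatic back action.

Each of the corresponding accelerations is proportional to $1/m_p$. The body (4) therefore minimizes all of them at once among admissible proof masses of order $N$. Relative to the solid envelope, they are multiplied by

$$|D|/M_{N,t}, \tag{8}$$

and no admissible design achieves a smaller factor. For the cube and a sufficiently thin skin, this factor is below $6/\pi\approx1.91$ at every order. By (5), no smaller constant works for all orders.

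## 3. A cubic proof mass

Since $I_t$ is convex, a minimizer can be averaged over the symmetries of $D$. For the cube, the invariant harmonic polynomials of degree below 12 occur in degrees 0, 4, 6, 8 and 10, one in each. Orders 5, 7, 9 and 11 thus require only one, two, three and four unknowns.

At order 5 we have $H=1+\lambda Q$, where

$$Q=x_1^4+x_2^4+x_3^4-3(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2).$$

The mean of $Q$ over the cube is $-2/5$, so $\lambda>0$. The optimum is obtained by removing the region $Q<-1/\lambda$ beneath the skin, with $\lambda$ fixed by $\int_\Omega Q=0$.

A comparison body gives a lower bound on $M_5$. Intersect the cube with the octahedron $|x_1|+|x_2|+|x_3|\le s$, where $1\le s\le2$, and put $u=1-1/s$. The integral of $Q$ over the octahedron is $2s^7/35$. Each of the six tips outside the cube contributes $2s^7[u^3(1-u)^3/3+u^7/70]$. The intersection therefore has order 5 when

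$$70u^3(1-u)^3+3u^7=1 .$$

This equation has a root in $(0.41,0.42)$. The volume $\tfrac43s^3(1-3u^3)$ then exceeds $0.64\,|D|$. With a thin enough skin, the hexadecapole of the cube can thus be removed with a factor (8) below 1.57.

## 4. Prospects for ASTROD and other missions

The results apply to any mission with a proof mass of the above shapes. They give the exact cost in mass of cancelling multipoles to any order behind a fixed sensing surface.

They have three limitations. First, the monopole $q_{00}$ still couples to the spacecraft. The leading gravitational stiffness and thermal distortion noise of Refs. [1,3] remain, and must be controlled through the design of the spacecraft. Second, the skin thickness guaranteed by our proof is very small, and we have not optimized $\gamma$. Launch loads, machining tolerances and heat conduction in a hollow body have not been assessed. Third, the exact coefficient in (5) remains open for cuboids. The coefficients in Table 1 are asymptotic, and at low order (3) should be minimized directly.

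## Appendix A. Harmonic polynomials on the envelope

### A.1. Bound from the positive part

Every $H\in\mathcal H_N$ satisfies

$$\max_D|H|\le CN^\gamma A,\qquad A=|H(0)|+\int_DH^+ . \tag{A.1}$$

To prove this, put $\varepsilon=1/(4N^2)$. A ball of radius $\varepsilon$ centred in $(1-\varepsilon)D$ lies in $D$. By the mean value property, $u=A\varepsilon^{-3}-H$ is therefore nonnegative on $(1-\varepsilon)D$. Also $u(0)\le2A\varepsilon^{-3}$.

Take $x\in D$ and $0\le s\le1-2\varepsilon$. The ball of radius $1-\varepsilon-s$ about $sx$ lies in $(1-\varepsilon)D$. The gradient estimate for nonnegative harmonic functions gives

$$\Big|\frac{d}{ds}u(sx)\Big|\le\frac{3L\,u(sx)}{1-\varepsilon-s}.$$

Integration yields $|H(sx)|\le2A\varepsilon^{-3-3L}$. Now $H(sx)$ is a polynomial in $s$ of degree at most $N$. By the extremal property of the Chebyshev polynomial $T_N$, extending the bound to $s=1$ costs at most a factor $T_N(1+2/N^2)\le\cosh2$. This proves (A.1).

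### A.2. Bound on the complexified axis

Let $H\in\mathcal H_N$ be symmetric about the $z$ axis, and let $p(w)=H(0,w)$ be its polynomial of axial values. Then

$$\max_{\mathcal R_R}|p|\le CN^4\max_{|y|\le R,\ |z|\le1}|H|. \tag{A.2}$$

Indeed, write $H=H(\varrho,z)$ with $\varrho=|y|$, an even polynomial in $\varrho$. Laplace's formula reads

$$H(\varrho,z)=\frac1\pi\int_0^\pi p(z+i\varrho\cos\phi)\,d\phi . \tag{A.3}$$

It multiplies the term $\tau^{2n}$ of $\operatorname{Re}p(z+i\tau)$ by $4^{-n}\binom{2n}{n}$. The product of this number with $\int_0^{\pi/2}\sin^{2n+1}\phi\,d\phi$ is $1/(2n+1)$. Hence

$$\operatorname{Re}p(z+i\tau)=\frac{\partial}{\partial\tau}\left[\tau\int_0^{\pi/2}H(\tau\sin\phi,z)\sin\phi\,d\phi\right].$$

The bracket is a polynomial of degree at most $N+1$, bounded on the rectangle by $R\max|H|$. Two applications of Markov's inequality give $|p'|=|\nabla\operatorname{Re}p|\le CN^4\max|H|$. Since $p(0)=H(0)$, (A.2) follows.

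### A.3. Field of a proof mass of order $N$

By convexity, there is a unit vector $n$ with $n\cdot(X-x)\ge d$ on $D$. Let $e_\phi$ run over the unit circle orthogonal to $n$, and put $v=(n+ie_\phi)\cdot(X-x)$. Then $\operatorname{Re}v\ge d$ and $|v|\le d'$. The average of $1/v$ over $\phi$ is $1/|X-x|$, and every polynomial in $v$ is harmonic in $x$.

Write

$$\frac1v=\int_0^\sigma e^{-\nu v}\,d\nu+\frac{e^{-\sigma v}}{v},\qquad\sigma=\frac{N+2}{4d'} .$$

Drop the last term, and replace $e^{-\nu v}$ by its Taylor polynomial of degree $N$. Since $\operatorname{Re}v>0$, the total error is at most

$$\frac{e^{-\sigma d}}d+\frac{(\sigma d')^{N+2}}{d'\,(N+2)!}\le\frac{e^{-\sigma d}}d+\frac{(e/4)^{N+2}}{d'}\le\frac2d\,e^{-Nd/(4d')} .$$

Averaging over $\phi$ approximates $1/|X-x|$ on $D$ by an element of $\mathcal H_N$ with this error. Equation (1) then gives (2).

### A.4. The exterior of the rectangle

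The Schwarz–Christoffel map $\Psi$ from $|\zeta|>1$ onto the exterior of $\mathcal R_R$ satisfies

$$\Psi'(\zeta)=c_0\prod_{n=1}^4(1-\zeta_n/\zeta)^{1/2},\qquad\zeta_n=\pm e^{\pm i\beta},\quad c_0>0 .$$

We have $g=\log|\Psi^{-1}|$ and $\kappa=1/\Psi'(1)$. With $k=\sin\beta$, the modulus on the unit circle is $|\Psi'(e^{i\theta})|=2c_0|k^2-\sin^2\theta|^{1/2}$. Integration over $(0,\beta)$ and $(\beta,\pi/2)$ gives

$$R=2c_0(E-k'^2K),\qquad1=2c_0(E'-k^2K').$$

Together with $\kappa=1/(2c_0k)$, this is (7).

For $|\zeta|>1$, the function

$$1+\frac{\zeta\Psi''}{\Psi'}=\frac14\sum_n\frac{\zeta+\zeta_n}{\zeta-\zeta_n}$$

has positive real part. Each level curve $g=s>0$ is therefore convex. By symmetry, its rightmost point is $\Psi(e^s)=1+s/\kappa+O(s^2)$.

The Faber polynomials of a convex set are bounded on it by 2 [12]. The $n$th Faber coefficient of an entire function $f$ is at most $e^{-ns}\max_{g=s}|f|$. Thus the partial sum $f_N$ of degree $N$ obeys

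$$\max_{\mathcal R_R}|f-f_N|\le\frac{2e^{-Ns}}{e^s-1}\max_{g=s}|f| .$$

Fix $0<\kappa'<\kappa$, and choose $s$ so small that $\kappa'(\Psi(e^s)-1)<s$. We conclude that

$$f(w)=e^{\nu(w-1)},\quad0\le\nu\le\kappa'N\quad\Longrightarrow\quad\max_{\mathcal R_R}|f-f_N|\le Ce^{-cN}, \tag{A.4}$$

where $c$ and $C$ depend only on $R$ and $\kappa'$.

## Appendix B. The heaviest proof mass. Mass calculations

### B.1. Existence, uniqueness and shape

Let $H\in\mathcal H_N$ with $H(0)=1$. We have $I_t(H)=I_0(H)-\int_{S_t}H^-$ and $|S_t|\le3t|D|$. Estimate (A.1) gives

$$(1-\delta)I_0(H)-\delta\le I_t(H)\le I_0(H),\qquad\delta=CtN^\gamma . \tag{B.1}$$

Choose $c$ in section 2.2 so that $\delta\le1/2$. By (A.1) and (B.1), $I_t(H)\to\infty$ as $H\to\infty$ in this finite-dimensional affine space. A minimizer $H$ therefore exists.

The zero set of $H$ has measure zero. We may thus differentiate $I_t$ along any $h\in\mathcal H_N$ with $h(0)=0$, which gives $\int_\Omega h=0$. So $\Omega$ has order $N$, and $|\Omega|=\int_\Omega H=I_t(H)$.

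For any admissible $\rho$, equation (1) gives

$$\int_D\rho=\int_{S_t}H+\int_{D_t}\rho H\le I_t(H).$$

Equality requires that, almost everywhere in $D_t$, $\rho=1$ where $H>0$ and $\rho=0$ where $H<0$. This proves (a) and (b).

The sets $\{H>0\}$ and $\{H<0\}$ in the interior of $D_t$ are semialgebraic, so they have finitely many components. By the maximum principle, each component reaches $\partial D_t$ at a point where $H\ne0$. This proves (c).

Finally, $\int_BH=|B|$. For a minimizer of $I_0$ this implies

$$\Delta_N:=M_N-|B|=\int_BH^-+\int_{D\setminus B}H^+ . \tag{B.2}$$

If $\Delta_N$ were zero, $H$ would vanish on an open part of the unit sphere. It would then vanish on the whole sphere by analyticity, contradicting $H(0)=1$. Together with (B.1), this proves (d).

### B.2. Upper bound on the mass

Fix $0<\kappa'<\kappa(R_+)$ and put $\sigma=\kappa'N$. Take the first Dirichlet eigenfunction of the disc of radius $\sigma/2$, extended by zero. Let $F$ be the squared modulus of its Fourier transform, normalized to have integral 1. Then $F$ is a probability density on $\mathbb R^2$, and $\hat F(\xi)=\int Fe^{-i\xi\cdot\eta}d\eta$ vanishes for $|\xi|>\sigma$. By Plancherel's theorem,

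$$\mu:=\int|\eta|^2F(\eta)\,d\eta=\frac{4j^2}{\sigma^2}.$$

For $\eta\in\mathbb R^2$, let $x_\eta=(\eta,1)$ and $r_\eta=|x_\eta|$. Define

$$\Pi_\eta(x)=\frac{r_\eta^2-|x|^2}{|x-x_\eta|^3},\qquad h(x)=\int F(\eta)\,\Pi_\eta(x)\,d\eta\quad(z<1).$$

Up to a constant factor, $\Pi_\eta$ is the Poisson kernel of the centred ball of radius $r_\eta$. It is positive exactly in that ball, and $\Pi_\eta(0)=1/r_\eta$. The mean value property gives $\int_{\mathbb R^3}\Pi_\eta^+=|B|r_\eta^2$. By convexity of the positive part and Jensen's inequality,

$$\int_Dh^+\le|B|(1+\mu),\qquad h(0)\ge(1+\mu)^{-1/2}. \tag{B.3}$$

We next approximate $h$ by a polynomial. For $z<1$ we have

$$\Pi_\eta=(2x_\eta\cdot\nabla-1)\frac1{|x-x_\eta|},\qquad\frac1{|x-x_\eta|}=\int\frac{e^{|\xi|(z-1)+i\xi\cdot(y-\eta)}}{2\pi|\xi|}\,d\xi .$$

Integration against $F$ gives

$$h(x)=\int_{|\xi|\le\sigma}\frac{(2|\xi|-1)\hat F-2\xi\cdot\nabla\hat F}{2\pi|\xi|}\;e^{|\xi|(w_\xi-1)}\,d\xi,\qquad w_\xi=z+i\,\frac{\xi\cdot y}{|\xi|}.$$

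Since $|\hat F|\le1$ and $|\nabla\hat F|\le\sqrt\mu$, the amplitude has $L^1$ norm $O(N^2)$.

For $x\in D$, the point $w_\xi$ lies in $\mathcal R_{R_+}$, and polynomials in $w_\xi$ are harmonic in $x$. Replace each exponential by its approximation (A.4) and take the real part. This produces $H\in\mathcal H_N$ with $|H-h|\le Ce^{-cN}$ in the interior of $D$.

Inserting $H/H(0)$ in (a) and using (B.3), we obtain

$$M_N\le|B|\left(1+\frac{4j^2}{\kappa'^2N^2}\right)^{3/2}+Ce^{-cN}. \tag{B.4}$$

Letting $N\to\infty$ and then $\kappa'\uparrow\kappa(R_+)$ proves the upper bound in (5).

### B.3. Lower bound on the mass

We use the following result of Ehm, Gneiting and Richards [11], which extends a theorem of Bohman. If $F\ge0$ is integrable on $\mathbb R^2$ and $\hat F$ vanishes for $|\xi|>\kappa$, then

$$\int|Y|^2F(Y)\,dY\ge\frac{4j^2}{\kappa^2}\int F . \tag{B.5}$$

For each $N$, choose a minimizer $H$ of $I_0$ with $H(-x)=H(x)$. This is possible by convexity. By (B.4), $\Delta_N\le CN^{-2}$. We work along a subsequence on which $N^2\Delta_N$ tends to its lower limit. Angle brackets $\langle\cdot\rangle_r$ denote the mean over the sphere of radius $r$.

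**Rescaling near the contact points.** Put $r_0=1-N^{-3/2}$. Since $H^-$ is subharmonic, $\langle H^-\rangle_r$ is nondecreasing in $r$. By (B.2),

$$4\pi r_0^2N^{-3/2}\langle H^-\rangle_{r_0}\le\Delta_N .$$

As $\langle H\rangle_r=1$ for every $r$, it follows that

$$\langle H^-\rangle_{r_0}\to0,\qquad\langle H^+\rangle_{r_0}\to1. \tag{B.6}$$

The unit sphere touches $\partial D$ at one, two or three pairs of points $\pm e_i$. About each axis $e_i$, the envelope contains a cylinder of radius $R_-$ and half-height 1. The average of $H$ over rotations about this axis has the form

$$H_i=\sum_{l\le N,\ l\text{ even}}(2l+1)\,c_l\,r^lP_l(\cos\theta),$$

where $\theta$ is the angle from $e_i$. We have $c_lr_0^l=\langle HP_l\rangle_{r_0}$, so (B.6) gives $|c_l|\le C$.

Consider the step function equal to $c_l$ on $[l/N,(l+2)/N)$. Along a further subsequence, it converges weak-$*$ to a bounded function $b_i$ supported in $[0,1]$. By (A.3), $P_l(\cos(|Y|/N))-J_0(l|Y|/N)\to0$, uniformly for $l\le N$ and bounded $Y\in\mathbb R^2$. Hence

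$$N^{-2}H_i\big|_{\theta=|Y|/N}\longrightarrow\int_0^1s\,b_i(s)J_0(s|Y|)\,ds=:2\pi F_i(Y), \tag{B.7}$$

uniformly for bounded $Y$ and $|r-1|\le N^{-3/2}$. The function $F_i$ is the inverse Fourier transform of $b_i(|\xi|)$.

By (B.7), the two caps of angular radius $\varrho/N$ about $\pm e_i$ contribute to $\langle H\rangle_r$ an amount that tends to $\int_{|Y|<\varrho}F_i$. Taking $r=r_0$ and using (B.6), we find that $F_i\ge0$ and that $F=\sum_iF_i$ satisfies $\int F\le1$.

**The excess mass.** Let $r=1+\tau/N^2$ with $0<\tau\le T$. For large $N$, the part of this sphere outside $D$ consists of caps about the points $\pm e_i$. Their angular radius is $\arccos(1/r)=(\sqrt{2\tau}+o(1))/N$. Since $\langle H\rangle_r=1$, the part inside $D$ contributes to $\langle H^+\rangle_r$ at least

$$1-\int_{|Y|<\sqrt{2\tau}}F+o(1),$$

uniformly in $\tau$. Integrating over $r$ in (B.2) gives

$$\lim N^2\Delta_N\ge4\pi\int_0^T\Big(1-\int_{|Y|<\sqrt{2\tau}}F\Big)\,d\tau .$$

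The left side is finite and $T$ is arbitrary. Therefore $\int F=1$, and

$$\lim N^2\Delta_N\ge2\pi\int|Y|^2F(Y)\,dY . \tag{B.8}$$

**The bandwidth.** Let $g$ and $\kappa$ now refer to $\mathcal R_{R_-}$. We show that $b_i=0$ almost everywhere beyond $\kappa$.

The axial polynomial of $H_i$ is $p(w)=\sum(2l+1)c_lw^l$. By (A.1) and (A.2), $|p|\le CN^{\gamma+4}$ on the rectangle. On the boundary segment $\Gamma=\{1+i\tau:|\tau|\le N^{-1/2}\}$ we have $|w|^N\le e^{1/2}$, so there $|p|\le CN^2$.

The function $v=\log|p/N^2|-Ng$ is subharmonic and bounded above outside the rectangle. The maximum principle gives $v\le C+C\log N$ on this whole region, while $v\le C$ on $\Gamma$. A second application, in the half-plane $\operatorname{Re}w>1$, gives

$$v(w)\le C+C\,\omega(w)\log N .$$

Here $\omega$ is the harmonic measure, in that half-plane, of the part of its boundary outside $\Gamma$.

Take $w=1+u/N$ with $u$ fixed and $\operatorname{Re}u>0$. Then $\omega(w)=O(N^{-1/2})$. Also $Ng(w)\to\kappa\operatorname{Re}u$, because $g$ extends harmonically across the side of the rectangle. Finally,

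$$N^{-2}p(1+u/N)\longrightarrow f(u):=\int_0^1s\,b_i(s)\,e^{su}\,ds .$$

We conclude that $|f(u)|\le Ce^{\kappa\operatorname{Re}u}$ for $\operatorname{Re}u>0$, with $C$ independent of $u$.

The function $f$ is also bounded for $\operatorname{Re}u\le0$ and square integrable on the imaginary axis. The Paley–Wiener theorem, applied to $e^{-\kappa u/2}f(u)$, shows that $b_i$ is supported in $[0,\kappa]$.

Each $F_i$ therefore satisfies (B.5). Summing over $i$ and using (B.8) with $\int F=1$, we obtain

$$\liminf_{N\to\infty}N^2\Delta_N\ge\frac{8\pi j^2}{\kappa(R_-)^2}=|B|\,\frac{6j^2}{\kappa(R_-)^2}.$$

This completes the proof of (5) and (6).

## References

1. A. Pulido Patón, *Current prospects for ASTROD Inertial Sensor*, arXiv preprint (April 2007).
2. M. Armano et al., *Phys. Rev. Lett.* **120**, 061101 (2018).
3. S. Shiomi, *Acceleration disturbances due to local gravity gradients in ASTROD I*, arXiv:gr-qc/0510045.
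4. N. A. Lockerbie, A. V. Veryaskin and X. Xu, *Class. Quantum Grav.* **10**, 2419 (1993); see also the introduction of Ref. [8].
5. Ü. Kuran, *Bull. London Math. Soc.* **4**, 311 (1972).
6. D. Aharonov, M. M. Schiffer and L. Zalcman, *Israel J. Math.* **40**, 331 (1981).
7. G. Cupini, N. Fusco, E. Lanconelli and X. Zhong, *A sharp stability result for the Gauss mean value formula*; for the subject in general see N. Kuznetsov, arXiv:2203.10601.
8. A. Connes, T. Damour and P. Fayet, *Aspherical gravitational monopoles*, *Nucl. Phys. B* **490**, 391 (1997), arXiv:gr-qc/9611051.
9. M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (AMS, 1977); see also M. Putinar, arXiv:2008.05595.
10. R. L. Parker, *The theory of ideal bodies for gravity interpretation*, *Geophys. J. R. Astron. Soc.* **42**, 315 (1975).
11. W. Ehm, T. Gneiting and D. Richards, *Convolution roots of radial positive definite functions with compact support*, *Trans. Amer. Math. Soc.* **356**, 4655 (2004).
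12. T. Kövari and Ch. Pommerenke, *On Faber polynomials and Faber expansions*, *Math. Z.* **99**, 193 (1967).
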